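\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title[Long time existence and blow-up for the Cahn-Hilliard equation]{Long time existence and blow-up for solutions of the Cahn-Hilliard equation on manifolds with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
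\subjclass[2020]{35K58; 35B44; 35K65; 35K91; 35R01}
\keywords{Cahn-Hilliard equation, manifolds with conical singularities, global existence, self-similar blow-up.}

\begin{abstract}
We study the Cahn-Hilliard equation on compact manifolds with conical singularities. In dimensions up to eleven we prove that the maximal $L^q$-regular solutions exist for all times and remain bounded, for the whole range of weights of the short time theory. We also prove that a restriction on the dimension is necessary: in each sufficiently large dimension we construct a conic manifold and a smooth initial value whose solution blows up at a conical tip in finite time.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B=(\mathcal{B},g)$ be a {\em conic manifold} of dimension $n+1\ge2$. Thus $\mathcal B$ is a compact manifold with boundary, and on a collar $[0,1)\times\partial\mathcal B$ the metric is $g=dx^2+x^2h(x)$, where $h(\cdot)$ is a family of Riemannian metrics on $\partial\mathcal B$, smooth up to $x=0$. We are interested in real valued solutions of the Cahn-Hilliard equation
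\begin{equation}\label{CH}
u'+\Delta^2u=\Delta(u^3-u),\qquad u(0)=u_0,
\end{equation}
where $\Delta$ is the Laplacian of $g$.

The functional setting is that of Lopes and Roidos \cite{LR1}. Write $\mathcal H^{s,\gamma}_p(\B)$ for the Mellin-Sobolev spaces, $\mathbb C_\omega$ for the span of fixed cut-off functions equal to one near the individual tips, and $\uD_s$ for the realization
\[
\Delta:X_1^s=\mathcal H_p^{s+2,\gamma+2}(\B)\oplus\mathbb C_\omega\to X_0^s=\mathcal H_p^{s,\gamma}(\B).
\]
We call $(p,q,s,\gamma)$ {\em admissible} if $p\in(1,\infty)$, $s\ge0$, $s+2>\frac{n+1}p$, either $q\in(2,\infty)$ or $p=q=2$, and
\begin{equation}\label{gamma}
\frac{n-3}2<\gamma<\min\Big\{-1+\sqrt{\Big(\frac{n-1}2\Big)^2-\lambda_1},\frac{n+1}2\Big\}.
\end{equation}
Here $\lambda_1<0$ is the non-zero eigenvalue of $\Delta_{h(0)}$ closest to zero. By \cite[Theorems 1.1 and 2.9]{LR1}, for admissible parameters each $u_0\in(\mathcal D(\uD_s^2),X_0^s)_{\frac1q,q}$ gives rise to a unique maximal solution, with
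\[
u\in W^{1,q}(0,T;X_0^s)\cap L^q(0,T;\mathcal D(\uD_s^2))\quad\text{for all }T<\Tm,
\]
and
\begin{equation}\label{smooth}
u\in C([0,\Tm);C(\B))\cap\bigcap_{\sigma\ge0}C^\infty((0,\Tm);\mathcal D(\uD_\sigma^2)).
\end{equation}
It is shown there that $\Tm=\infty$ if $n\in\{1,2\}$ and $\gamma<\frac{n-3}4$. The natural question is whether $\Tm=\infty$ for all dimensions and all weights. We show that the condition on the weight is superfluous, that the range of dimensions is much larger, and that the answer is nevertheless negative.

\begin{theorem}\label{main}
{\em (i)} Let $\B$ be any conic manifold with $\dim(\B)\le11$ and let $(p,q,s,\gamma)$ be admissible. Then for each real valued $u_0\in(\mathcal D(\uD_s^2),X_0^s)_{\frac1q,q}$ we have $\Tm=\infty$, and $u$ is bounded on $[0,\infty)\times\B$.\\
{\em (ii)} There is an $n_0$ such that for each $n\ge n_0$ there exist a conic manifold $\B$ of dimension $n+1$, with straight tips over a flat torus, and a real valued function $u_0$ with the following property. For all admissible parameters, $u_0\in\mathcal D(\uD_s^2)$, $\Tm<\infty$ and
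\[
\liminf_{t\to\Tm}\,(\Tm-t)^{\frac14}\|u(t)\|_{L^\infty(\B)}>0.
\]
\end{theorem}

In part (i), the regularity \eqref{smooth} and the resulting asymptotics at the tips therefore hold for all positive times. The theorem does not determine the critical dimension: $n_0$ is not explicit, and the dimensions from $12$ to $n_0$ remain open. Moreover, part (ii) uses a cone with a short cross-section and does not decide whether blow-up can occur at a smooth point.

{\em The blow-up mechanism}. On a cone of large dimension, waves moving towards the tip are amplified by focusing and damped by $\Delta^2$. We choose the cross-section so that, in a suitable symmetry class, amplification wins only in a narrow band of frequencies. In this band, rotating self-similar solutions are governed by a Ginzburg-Landau equation with an imaginary linear potential. Its linear part has no spectrum but a very large inverse, and this allows the cubic term to sustain a localized wave.

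{\em Related work}. Short time solutions on conic manifolds are due to Roidos and Schrohe \cite{RS1}, \cite{RS2}; edges were treated by Vertman \cite{Ve}. Global solutions were obtained in \cite{LR1}, and their attractors were studied in \cite{LR2}, in both cases for $\dim(\B)\le3$ and $\gamma<\frac{n-3}4$. For smooth domains see \cite{EZ} and \cite{Mi}. The energy of \eqref{CH} is critical in dimension four. For $u'+\Delta^2u=\Delta(u^3)$ on $\R^N$, \'Alvarez-Caudevilla and Galaktionov \cite{AG} obtain global solutions when $N\le4$ and leave open the possibility of blow-up in the supercritical range. Blow-up is known for supercritical defocusing Schr\"odinger and wave equations, see \cite{MRRS}, \cite{SWZ} and \cite{CIP}. We know of no earlier example for \eqref{CH}.

Part (i) starts from the classical $H^{-1}$-estimate for $u'$, see \cite{Mi}, which is critical in dimension eight. We improve it by a singular weight in time, comparing $u'$ with an average of its past values. The cubic term is then controlled by a storage function in the sense of Willems \cite{Wi}. Part (ii) adapts several known techniques: a Melnikov computation of an exponentially small splitting (cf. \cite{Ge}), an escape function at the edge of the pseudospectrum (cf. \cite{DSZ}), and inner-outer gluing (cf. \cite{DPW}). Self-sustained waves in linearly stable Ginzburg-Landau models were described by formal asymptotics in \cite{PHC}.

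\subsection*{Notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\B)$ with respect to the Riemannian measure. Constants $C$ may change from line to line. The symbol $\mathscr E$ stands for the smooth functions $\R\to\mathbb C$ which, together with all their derivatives, decay faster than every exponential. Without loss of generality $\mathcal B$ is connected.

\section{Two one-dimensional problems}

Each part of Theorem \ref{main} rests on a statement about functions of one variable. We prove these first.

\subsection{A weighted inequality}

Define
\[
f(r)=\begin{cases}
r^2-2r^3+\frac12r^4,& r\le0,\\
\frac14r^2+\frac1{10}r^3+\frac1{20}r^4,&0\le r\le1,\\
\frac25+\xi+\frac32\xi^2+\frac12\xi^4,&\xi=r-1\ge0,
\end{cases}
\]
and put $\Gamma(u,z)=u^4f(z/u)$ for $u\ne0$ and $\Gamma(0,z)=\frac12z^4$. Then $\Gamma$ is continuous and non-negative on $\R^2$, it is a polynomial on each of finitely many closed sectors, and $\Gamma(u,0)=0$.

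\begin{lemma}\label{storage}
Let $t_0<T$ and $\tau=T-t$. Let $u,\tilde v\in C^1([t_0,T);\R)$ and $v=u'$, and assume that $\tau\tilde v'=\frac25(v-\tilde v)$. Then, for almost every $t$,
\[
\frac d{dt}\Big(\tau^{-\frac95}\,\Gamma\big(u,\tfrac52\tau\tilde v\big)\Big)\le\tfrac52\,\tau^{-\frac45}u^2v(v-\tilde v).
\]
\end{lemma}
\begin{proof}
Set $w=\tau v$ and $z=\frac52\tau\tilde v$, so that $\tau u'=w$ and $\tau z'=w-\frac75z$. On the set of times at which $(u,z)$ lies in a given closed sector, the derivative may be computed almost everywhere from the corresponding polynomial. After multiplication by $\tau^{14/5}$, the claim reads
\[
\tfrac52u^2w^2-u^3\big(r+4f+(1-r)f'\big)w+\tfrac1{10}u^4(14rf'-18f)\ge0,\qquad r=z/u.
\]
The case $u=0$ follows by continuity within each sector. The inequality holds for all $w$ provided that
\[
H=14rf'-18f-\big(r+4f+(1-r)f'\big)^2\ge0.
\]
On the three intervals, $H$ is equal to
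\[
r^2-24r^3+3r^4,\qquad \tfrac{r^2}{100}(25+36r^2-48r^3-9r^4),\qquad 10\xi^4+4\xi^3-\tfrac{83}5\xi^2+\tfrac{86}5\xi+\tfrac1{25},
\]
respectively. The first is non-negative for $r\le0$. The second is at least $\frac{r^2}{100}(25-21r^2)$ on $[0,1]$. The third is at least $\xi(10\xi^3-17\xi+17)\ge0$.
\end{proof}

\subsection{A Ginzburg-Landau equation}

Let $a=1-3i$ and $b=\frac32(1-i)$. For $c,\eta\in\R$ and $W\in\mathscr E$ put
\[
G=a\partial_X^2+c\,\partial_X+\eta+iX,\qquad G_W\Psi=G\Psi-b(2|W|^2\Psi+W^2\overline\Psi).
\]

\begin{proposition}\label{GL}
There exist $c,\eta\in\R$ and $0\ne W\in\mathscr E$ such that $GW=b|W|^2W$ and such that the only solutions $(\Psi,\delta)\in L^2(\R)\times\R$ of
\begin{equation}\label{GLlin}
G_W\Psi+(1-i)\delta W=0
\end{equation}
are the real multiples of $(iW,0)$.
\end{proposition}
\begin{proof}
{\em Step 1: the phases}. Let $\hbar>0$ be small and let $\delta$ range over a bounded interval. Take $c=-20\hbar^{-1/3}$ and $\eta=\hbar^{-2/3}(31+\hbar\delta)$, and substitute
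\[
W(X)=\hbar^{-\frac13}e^{\frac{10z}{a\hbar}}w(z),\qquad z=\hbar^{\frac23}X-30.
\]
With $w^*(z)=\overline{w(\bar z)}$, the equation becomes
\begin{equation}\label{weq}
\hbar^2aw''+\zeta w=b\,e^{2z/\hbar}w^2w^*,\qquad \zeta=21+\hbar\delta+iz.
\end{equation}
We solve it on the strip $\Sigma=\{|\im z|\le20\}$, where $\re\zeta\ge\frac12$. Using principal branches, set
\begin{gather*}
\kappa=(\zeta/a)^{\frac12},\qquad S=\tfrac23a\kappa^3,\qquad E=\zeta^{-\frac14}e^{S/\hbar},\\
R=S+S^*+2z,\qquad\Theta=R+2S.
\end{gather*}
Then $S'=i\kappa$ and $\re S''=-\frac12\re\,(a\zeta)^{-1/2}<0$. Hence $\re S$, $\re R$ and $\re\Theta$ are strictly concave on horizontal lines. They tend to $-\infty$ like $-|z|^{3/2}$.

Let $\delta=0$ and $z_0=-3+20i$. At $z_0$ we have $\zeta=a$ and $\zeta^*=41+3i=\bar a(3-2i)^2$. So, at this point,
\begin{gather*}
\kappa=1,\qquad\kappa^*=3-2i,\qquad S'=i,\qquad R'=-2i,\qquad\Theta'=0,\\
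S=\tfrac23a,\qquad\Theta=82-\tfrac{44}3i.
\end{gather*}
Thus on the line $\Lambda=\{\im z=20\}$ the three real parts have non-degenerate global maxima at $z_0$, equal to $\frac23$, $82-\frac43$ and $82$. Since $R^*=R$, the maximum principle gives
\begin{equation}\label{Rbound}
\re R\le82-\tfrac43\quad\text{on }\Sigma.
\end{equation}
A non-zero $\delta$ only changes $E$ by the factor $e^{\delta\kappa}(1+O(\hbar))$.

{\em Step 2: the linear equation}. Let $Z=(\hbar^2a)^{-1/3}\zeta$ and $\beta=\hbar\sqrt a/(2i)$. We use the expansion $\Ai(Z)=(4\pi)^{-1/2}Z^{-1/4}e^{-\frac23Z^{3/2}}(1+O(|Z|^{-3/2}))$, which is valid and may be differentiated in closed subsectors of $|\arg Z|<\pi$, see \cite{Ol}. It shows that a multiple $\chi$ of $\Ai(Z)$ solves $\hbar^2a\chi''+\zeta\chi=0$ and satisfies $\chi=\zeta^{-1/4}e^{-S/\hbar}(1+O(\hbar))$ on $\Sigma$. The solutions
\[
\phi_\pm=\beta^{-1}\chi\int_{\pm\infty}^z\chi^{-2}
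\]
decay at $\pm\infty$, so they are multiples of $\Ai(e^{\mp2\pi i/3}Z)$. Let $\Sigma_\pm=\{z\in\Sigma:\pm\im\kappa\ge0\}$. On $\Sigma_+\cap\Sigma_-$ we have $|\arg Z|=\frac23|\arg a|<\frac\pi3$, so the expansion applies to $\phi_\pm$ on all of $\Sigma_\pm$. The Wronskian with $\chi$ fixes the constants, and together with the connection formula for $\Ai$ we get
\begin{equation}\label{airy}
\phi_\pm=E(1+O(\hbar))\ \text{ on }\Sigma_\pm,\qquad\phi_--\phi_+=i\chi,\qquad\int_\R\chi^{-2}=i\beta.
\end{equation}

Let $\mathscr B$ be the space of bounded continuous functions on $\Sigma$ that are holomorphic inside, with the supremum norm. Put $\ell(Y)=\int_\Lambda Y\chi^{-2}$; any other horizontal line gives the same value. The function $Y_0=e^{-2i(z-z_0)/\hbar}$ has norm one, and the phase of $Y_0\chi^{-2}$ is stationary at $z_0$. By Laplace's method, both $\|\ell\|$ and $|\ell(Y_0)|$ are comparable to $\hbar^{1/2}e^{4/(3\hbar)}$. Hence the projection $QY=Y-\ell(Y)Y_0/\ell(Y_0)$ onto $\ker\ell$ is uniformly bounded, and $\|Q1-1\|\le e^{-1/\hbar}$ by \eqref{airy}. Define
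\[
IY=\beta^{-1}\chi\int_{\pm\infty}^z(QY)\chi^{-2};
\]
both signs give the same function. For $z\in\Sigma_\pm$ we integrate horizontally from $\pm\infty$. Along this path $\re S$ increases, and $|\re S'|\ge C^{-1}|\zeta|^{1/2}$ outside a bounded set. Therefore
\begin{equation}\label{Ibound}
|IY|\le C\hbar^{-1}\|Y\|\,|E|,\qquad I1=E(1+O(\hbar))\quad\text{on }\Sigma.
\end{equation}
Moreover, $(\hbar^2a\partial_z^2+\zeta)IY=-4\beta\chi^{-1}(QY)'$.

{\em Step 3: existence}. By Step 2, for $A>0$ the function $w=A\,IY$ solves \eqref{weq} if
\begin{equation}\label{system}
Y=1+\int_{-\infty}^zN(Y),\qquad\ell(Y)=0,
\end{equation}
where
\[
N(Y)=-\frac{bA^2}{4\beta}\chi e^{2z/\hbar}(IY)^2(IY)^*.
\]
Take $A^2=\hbar^{1/2}e^{\varrho-82/\hbar}$ with $\varrho$ in a bounded interval. For $\|Y\|\le2$ we have $|N(Y)|\le C\hbar^{-4}e^{(\re R-82)/\hbar}$. By \eqref{Rbound}, the $L^1$-norm of $N(Y)$ on horizontal lines is at most $e^{-1/\hbar}$, and so is its Lipschitz constant. Thus the first equation in \eqref{system} has a unique solution in this ball, and $Y=1+O(e^{-1/\hbar})$. In particular $IY=E(1+O(\hbar))$.

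By \eqref{airy}, $\phi_+/\chi=(E/\chi)(1+O(\hbar))+O(1)$ on $\Sigma$. Fubini's theorem and Laplace's method at $z_0$ now give
\begin{align*}
\frac{\ell(Y)}{i\beta}&=1+i\int_\Lambda N(Y)\frac{\phi_+}\chi
=1-\frac{ibA^2}{4\beta}\int_\Lambda e^{2z/\hbar}E^3E^*(1+O(\hbar))+O(e^{-1/\hbar})\\
&=1-C_0\exp\Big(\varrho+(6-2i)\delta-\frac{44i}{3\hbar}\Big)+o(1),
\end{align*}
with a constant $C_0\ne0$; note that $6-2i=3\kappa(z_0)+\kappa^*(z_0)$.

The error is also $o(1)$ in $C^1$ with respect to $(\varrho,\delta)$. Indeed, $\partial_\delta$ acts on $\chi$ and $\phi_\pm$ as $\hbar\partial_\zeta$. So $\partial_\delta\chi=-\kappa\chi(1+O(\hbar))$, and $\partial_\delta\phi_\pm=\kappa E(1+O(\hbar))$ on $\Sigma_\pm$. The differentiated estimates therefore lose only powers of $|\zeta|$, which are absorbed by the decay of $e^{\re R/\hbar}$, and the derivatives of $Y$ are again exponentially small.

Let $\hbar=22/(3\pi j)$ with $j\in\mathbb N$, so that $e^{-44i/(3\hbar)}=1$. The map $(\varrho,\delta)\mapsto1-C_0e^{\varrho+(6-2i)\delta}$ from $\R^2$ to $\mathbb C$ has a non-degenerate zero. Hence, for a large $j$ which we now fix, \eqref{system} has a solution $(Y,\varrho,\delta)$ at which its derivative is invertible. The corresponding $W$ is non-zero. It lies in $\mathscr E$ by \eqref{Ibound} and Cauchy's estimates.

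{\em Step 4: non-degeneracy}. Add $tF$ to the right-hand side of \eqref{weq}, where $F$ is a polynomial times $e^{-z^2}$. This adds $-t\chi F/(4\beta A)$ to $N$. By the implicit function theorem, \eqref{system} has a solution depending differentiably on small $t\in\R$. Differentiating at $t=0$, we see that the real linear map $(\Psi,\delta)\mapsto G_W\Psi+\delta W$, defined on $\mathscr E\times\R$, has dense range in $L^2(\R)$. Since $G_WW'=-iW$, the same is true for the left-hand side of \eqref{GLlin}.

Under the Fourier transform $G$ becomes $-\partial_k+P'(k)$, where $P=\eta k+\frac{ic}2k^2-\frac a3k^3$. As $e^P$ is not tempered, $G$ is injective on tempered distributions. Its inverse on $L^2(\R)$ has the kernel $-e^{P(k)-P(k')}\mathbf 1_{k'<k}$, which is Hilbert-Schmidt, and its range is dense. Applying $G^{-1}$ to the left-hand side of \eqref{GLlin}, we obtain a real linear Fredholm operator $L^2(\R)\times\R\to L^2(\R)$ of index one with dense range. It is therefore onto, and its kernel is a line. This line contains $(iW,0)$.
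\end{proof}

\section{Manifolds with conical singularities}

\subsection{The Laplacian and a continuation criterion}\label{secLap}

We recall some facts from \cite[Corollary 2.7, Remark 3.5, Propositions 3.6 and 3.7, Lemma 4.1]{LR1}. Let $p\in(1,\infty)$, $s\ge0$ and let $\gamma$ satisfy \eqref{gamma}.
\begin{itemize}
\item[(a)] $1-\uD_s$ and its square are sectorial of every angle, and $\uD_s^2$ has maximal $L^q$-regularity. In particular $\|\uD_s^je^{-t\uD_s^2}\|\le Ct^{-j/2}$ for $j\in\{0,1,2\}$ and bounded $t$. If $p=2$, then $(\mathcal D(\uD_s^2),X_0^s)_{\frac12,2}=X_1^s$.
\item[(b)] If $s+2>\frac{n+1}p$, then $X_1^s\hookrightarrow C(\B)$ is a Banach algebra.
\item[(c)] For admissible parameters, $\Tm<\infty$ implies $\Delta(u^3-u)\notin L^q(0,\Tm;X_0^s)$.
\end{itemize}

\begin{lemma}\label{cont}
If $\Tm<\infty$, then $u$ is unbounded on $[0,\Tm)\times\B$.
\end{lemma}
\begin{proof}
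We first note that
\begin{equation}\label{tame}
\|w^3\|_{X_1^s}\le C\|w\|_\infty^2\|w\|_{X_1^s},\qquad w\in X_1^s.
\end{equation}
The $\mathbb C_\omega$-component of $w$ is determined by the values at the tips, so it is bounded by $C\|w\|_\infty$. It thus suffices to prove
\[
\|w_1w_2\|\le C(\|w_1\|_\infty\|w_2\|+\|w_2\|_\infty\|w_1\|)
\]
for the norm of $\mathcal H_p^{s+2,\gamma+2}(\B)$. In the variable $\log x$, this norm is equivalent to a weighted $\ell^p$-sum of $H_p^{s+2}$-norms over unit cells \cite[Section 2.4.7]{Tr}. On each cell the inequality is the product estimate of \cite{KP}.

Suppose that $u$ is bounded and fix $t_0\in(0,\Tm)$. By (a), \eqref{tame} and the variation of constants formula,
\[
\|u(t)\|_{X_1^s}\le C+C\int_{t_0}^t(t-t')^{-\frac12}\|u(t')\|_{X_1^s}\,dt',\qquad t_0\le t<\Tm.
\]
By the singular Gr\"onwall inequality, $u$ is bounded in $X_1^s$ on $[t_0,\Tm)$. In view of (b), this contradicts (c).
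\end{proof}

Let $H^1(\B)$ be the completion of $C_c^\infty(\B^\circ)$ in the norm $\|w\|_2+\|\nabla w\|_2$. It contains $\mathcal H_2^{1,1}(\B)\oplus\mathbb C_\omega$ and satisfies the Poincar\'e inequality \cite[Section 2]{LR2}. The associated Friedrichs Laplacian, again denoted by $\Delta$, generates a symmetric Markov semigroup. Its domain consists of the $w\in H^1(\B)$ with $\Delta w\in L^2(\B)$. Since $\gamma+2>\frac{n+1}2\ge1$, the space $\bigcap_\sigma X_1^\sigma$ is contained in $H^1(\B)\cap C(\B)$. By \eqref{smooth}, it follows that $u$ and $J=-\Delta u+u^3-u$ are smooth functions of $t>0$ with values in $C(\B)$ and in the Friedrichs domain, and $u'=\Delta J$.

\begin{lemma}\label{heat}
Let $\dim(\B)\le11$. Then $H^1(\B)\hookrightarrow L^{22/9}(\B)$, and bounded real functions $w$ in the Friedrichs domain satisfy
\[
\|w\|_{22/5}\le C(\|\Delta w\|_{22/9}+\|w\|_2).
\]
Moreover, for $j\in\{0,1\}$, $2\le r\le\frac{13}2$ and $0<t\le2$,
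\[
\|\Delta^je^{-t\Delta^2}w\|_\infty\le Ct^{-\frac j2-\frac{11}{4r}}\|w\|_r.
\]
\end{lemma}
\begin{proof}
A neighborhood of the tips is covered by finitely many sets that are bi-Lipschitz equivalent to truncated convex cones in $\R^{n+1}$. This gives the embedding. Applying it to $|w|^{9/5}$ and testing $\Delta w$ with $|w|^{8/5}w$, we get
\[
\|w\|_{22/5}^{18/5}\le C\|\Delta w\|_{22/9}\|w\|_{22/5}^{13/5}+C\|w\|_{18/5}^{18/5}.
\]
The first estimate follows by interpolation.

The embedding also implies $\|e^{t\Delta}\|_{L^r\to L^\infty}\le C(1+t^{-11/(2r)})$, see \cite[Section 2.4]{Da}. Hence $\|(1-\sqrt t\Delta)^{-3}\|_{L^r\to L^\infty}\le Ct^{-11/(4r)}$. By \cite{LP}, a symmetric Markov semigroup is holomorphic and contractive on $L^r$ in the sector of half-angle $\arccos|1-\frac2r|$. This angle exceeds $\frac\pi4$ because $\frac9{13}<2^{-1/2}$. The holomorphic functional calculus therefore bounds $(1-\sqrt t\Delta)^3\Delta^je^{-t\Delta^2}$ on $L^r$ by $Ct^{-j/2}$.
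\end{proof}

\subsection{A model cone in large dimension}\label{seccone}

Fix $c$, $\eta$ and $W$ as in Proposition \ref{GL}. For large $n$ and $|\delta|\le1$ put
\begin{gather*}
\ve=\tfrac1n,\qquad\nu=(2\ve)^{\frac13},\qquad M^2=\tfrac14-\nu^2(\eta+\delta),\\
\varkappa=2+\nu c,\qquad\Omega=\tfrac12+\tfrac12\nu c+\nu^2\eta.
\end{gather*}
Endow $\mathbb T^n=(\R/2\pi\mathbb Z)^n$ with the flat metric $h=(nM)^{-2}\sum d\theta_j^2$, and consider the cone $dy^2+y^2h$, $y>0$. We only use functions of $y$ and $\theta=\theta_1$ of the form
\[
U=\sum_{k\text{ odd}}U_k(y)e^{ik\theta}.
\]
This class is preserved by $\Delta$ and by $U\mapsto U^3$. On it we define
\begin{gather*}
\sD=\ve^2\Delta=y^{-2}\big((\ve y\partial_y)^2+(1-\ve)\ve y\partial_y+M^2\partial_\theta^2\big),\\
\sL=\sD^2+\ve\varkappa(1+y\partial_y)-\Omega\partial_\theta.
\end{gather*}
Write $\rho=\log y$ and let $\xi$ be the variable dual to $\rho/\ve$. Let $m_k$ be the Fourier multiplier in $\rho$ given by $m_k(\xi)^2=\nu^2+(\xi^2-\frac14)^2$ if $|k|=1$, and by $m_k(\xi)=\xi^2+k^2$ if $|k|\ge3$. Set
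\begin{gather*}
\|U\|_\sH^2=\sum k^2\|U_k\|_{L^2(dy)}^2,\qquad\|U\|_\sA^2=\sum k^2\sup|U_k|^2,\\
[U]^2=\sum k^2\|m_k(y^{-\frac32}U_k)\|_{L^2(d\rho)}^2,\qquad\|U\|_\sV^2=[U]^2+\ve\|U\|_\sH^2.
\end{gather*}
Let $\sH$ and $\sV$ be the corresponding completions of $C_c^\infty$. Let $\sV'$ be the dual of $\sV$ with respect to the inner product $\langle\cdot,\cdot\rangle$ of $\sH$. For fixed $n$, the quantity $[U]$ is equivalent to $\|\sD U\|_\sH$ and to $\sum_{i+j\le2}\|y^{-2}(y\partial_y)^i\partial_\theta^jU\|_\sH$. Young's inequality in $k$ gives
\begin{equation}\label{product}
\|U\tilde U\hat U\|_\sH\le C\|U\|_\sH\|\tilde U\|_\sA\|\hat U\|_\sA.
\end{equation}
By approximation and Rellich's theorem, multiplication by $U^2$ is therefore compact from $\sV$ to $\sH$ whenever $U\in\sV$; here we also use \eqref{agmon} below.

\begin{lemma}\label{coercive}
For large $n$, with constants independent of $n$ and $\delta$,
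\begin{gather}
\|y^{-2}U\|_\sH\le C\nu^{-1}[U],\qquad\|\sD F\|_{\sV'}\le C\nu^{-1}\|F\|_\sH,\label{easy}\\
\|U\|_\sA\le C\ve^{-\frac12}\|U\|_\sH^{\frac34}[U]^{\frac14}\le C\nu^{-\frac{21}8}\|U\|_\sV.\label{agmon}
\end{gather}
If $\re\zeta>-\frac12\ve\varkappa$, then $\sL+\zeta$ maps $\{U\in\sV:\sL U\in\sV'\}$ bijectively onto $\sV'$. The inverse is bounded in $\mathcal L(\sV',\sV)$, uniformly in $\zeta$ on each smaller half-plane, and $\|\sL^{-1}\|_{\mathcal L(\sV',\sV)}\le C$.
\end{lemma}
\begin{proof}
The bounds \eqref{easy} follow from $\xi^2+k^2\le C\nu^{-1}m_k$. For \eqref{agmon}, note that
\[
\int_\R\big(\sigma^2+(\xi^2-\tfrac14)^2\big)^{-1}d\xi\le C\sigma^{-\frac32}\quad\text{for all }\sigma>0.
\]
By the Cauchy-Schwarz inequality and optimization in $\sigma$, functions of $\rho$ satisfy
\[
\sup|w|\le C\ve^{-\frac12}\|w\|_{L^2}^{\frac34}\|(\ve^2\partial_\rho^2+\tfrac14)w\|_{L^2}^{\frac14}.
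\]
Apply this to $y^{1/2}U_k$ multiplied by a cut-off function supported in $|\rho-j|\le1$. The last norm is then at most $Ce^{2j}\|m_k(y^{-3/2}U_k)\|_{L^2}$, because the commutator terms carry a factor $\ve\nu^{-1}\le1$. The resulting factor $e^{j/2}$ cancels against $y^{1/2}$. Summation over $k$ gives \eqref{agmon}.

For the last assertion let $\mathsf g(\xi)=K\arctan(\nu^{-1}(\xi^2-\frac14))$, where the large constant $K$ will depend only on $\eta$. In the strip $|\im\xi|\le2\ve$ this function is holomorphic and bounded, with $\mathsf g'=O(\nu^{-1})$ and $\mathsf g''=O(\nu^{-2})$. Define $B$ by letting the multiplier $e^{\mathsf g}$ act on each $y^{1/2}U_k$. Then $B$ is positive on $\sH$ and commutes with $y\partial_y$ and $\partial_\theta$. It acts on $y^{-3/2}U_k$ as the multiplier $e^{\mathsf g(\xi-2i\ve)}$. Hence $B^{\pm1}$ are uniformly bounded on $\sH$ and on $\sV$.

The operator $y^{5/2}\sD^2y^{3/2}$ has constant coefficients in $\rho$. On the $k$-th mode its symbol is
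\begin{equation}\label{symbol}
\sigma_k=(\xi^2+M^2k^2-i\xi)^2+O(\ve)(\xi^2+k^2)^2.
\end{equation}
Thus $\langle\sD^2U,BU\rangle$ is the quadratic form in the $y^{-3/2}U_k$ with symbol
\[
\sigma_ke^{\mathsf g(\xi+2i\ve)}=\sigma_ke^{\mathsf g(\xi)}\big(1+2i\ve\mathsf g'(\xi)+O(\nu^4)\big).
\]
For $|k|\ge3$ its real part is at least $C^{-1}m_k^2$, since $\xi^2+M^2k^2-|\xi|\ge C^{-1}(\xi^2+k^2)$. For $|k|=1$ write $d=\xi^2-\frac14$. Then
\[
\sigma_k=d^2-2i\xi(\xi^2+\tfrac14)+O(\nu^2)(1+\xi^4).
\]
So, for large $n$, the real part divided by $e^{\mathsf g}$ is at least
\[
d^2+\frac{4K\nu^4\xi^2(\xi^2+\frac14)}{\nu^2+d^2}-C_1\nu^2(1+\xi^4),
\]
with $C_1$ independent of $K$. For $|d|\ge\frac18$ the first term dominates. For $|d|\le\frac18$ the second term plus $\frac12d^2$ is at least $(\sqrt{3K/8}-\frac12)\nu^2$. For large $K$ we thus obtain the lower bound $C^{-1}m_k^2$ in all cases. As $\frac12+y\partial_y$ and $\partial_\theta$ are skew-symmetric,
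\[
C\re\langle(\sL+\zeta)U,BU\rangle\ge[U]^2+(\tfrac12\ve\varkappa+\re\zeta)\|U\|_\sH^2.
\]
The same estimate holds for the adjoint, with $B^{-1}$ in place of $B$. Cutting off in $\rho$ and mollifying in $(\rho,\theta)$ shows that $C_c^\infty$ is dense in the graph norms of $\sL$ and of its adjoint. The assertion follows.
\end{proof}

\section{The Cahn-Hilliard equation on conic manifolds}

\subsection{Long time solution}

On functions of mean zero, such as $u'$, let $\|w\|_{-1}=\|(-\Delta)^{-1/2}w\|_2$. The energy
\[
\Phi(u)=\int_\B\tfrac12|\nabla u|^2+\tfrac14(u^2-1)^2
\]
satisfies $\frac d{dt}\Phi(u)=-\|u'\|_{-1}^2$ for $t>0$. The following estimate holds in every dimension.

\begin{proposition}[Weighted gradient estimate]\label{weighted}
For $0<t_0<T<\Tm$,
\[
\int_{t_0}^T(T-t)^{-\frac45}\|\nabla u'(t)\|_2^2\,dt\le5e^{5(T-t_0)}(T-t_0)^{-\frac45}\|u'(t_0)\|_{-1}^2.
\]
\end{proposition}
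\begin{proof}
Let $\tau=T-t$ and $v=u'$. Define $\tilde v$ on $[t_0,T)$ by $\tau\tilde v'=\frac25(v-\tilde v)$ and $\tilde v(t_0)=0$, and put $w=v-\tilde v$. All three functions have mean zero. From $v'=\Delta(-\Delta v+3u^2v-v)$ we get
\[
\frac d{dt}\Big(\tfrac12\tau^{-\frac45}\|w\|_{-1}^2\Big)=\tau^{-\frac45}\int_\B v'\,(-\Delta)^{-1}w=\tau^{-\frac45}\int_\B\big(vw-\nabla v\cdot\nabla w-3u^2vw\big).
\]
Next,
\[
\tau^{-\frac45}\int_\B\nabla v\cdot\nabla w=\tau^{-\frac45}\big(\|\nabla w\|_2^2+\tfrac14\|\nabla\tilde v\|_2^2\big)+\frac d{dt}\Big(\tfrac54\tau^{\frac15}\|\nabla\tilde v\|_2^2\Big),
\]
and the first bracket is at least $\frac15\|\nabla v\|_2^2$. Also $\int_\B vw\le\frac1{10}\|\nabla v\|_2^2+\frac52\|w\|_{-1}^2$. Finally we apply Lemma \ref{storage} at each point of $\B$. Altogether, the non-negative, locally Lipschitz function
\[
\mathcal I=\tfrac12\tau^{-\frac45}\|w\|_{-1}^2+\tfrac54\tau^{\frac15}\|\nabla\tilde v\|_2^2+\tfrac65\tau^{-\frac95}\int_\B\Gamma\big(u,\tfrac52\tau\tilde v\big)
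\]
satisfies $\mathcal I'+\frac1{10}\tau^{-4/5}\|\nabla v\|_2^2\le5\mathcal I$. At $t_0$ only its first term is present, and Gr\"onwall's inequality gives the result.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}, first part (long time existence)}
Let $t_1=\min\{1,\Tm/4\}$ and $T\in[3t_1,\Tm)$. No constant below depends on $T$. By the energy identity, $\|u\|_4$ is bounded on $[t_1,\Tm)$, and there is a $t_0\in[T-2t_1,T-t_1]$ with $\|u'(t_0)\|_{-1}\le C$. Put $\tau=T-t$ and $\mathcal N(t)=1+\|\nabla u'(t)\|_2$. Proposition \ref{weighted} gives
\[
\int_{t_0}^T\tau^{-\frac45}\mathcal N^2\,dt\le C.
\]

The mean of $J$ equals that of $u^3-u$, so it is bounded. Since $\Delta J=u'$, Lemma \ref{heat} and the Poincar\'e inequality yield $\|J\|_{22/5}\le C\mathcal N$. Testing $-\Delta u+u^3=J+u$ with $|u^3|^{12/5}u^3$ and dropping the gradient term, we obtain $\|u^3\|_{22/5}\le\|J+u\|_{22/5}$. Hence $\|u^3\|_{22/5}\le C\mathcal N$.

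Let $\mathcal S(T)=1+\sup_{t\le T}\|u(t)\|_\infty$. By interpolation,
\[
\|u^3-u\|_{13/2}\le C\,\mathcal S(T)^{\frac{63}{65}}\,\mathcal N^{\frac{44}{65}}\quad\text{on }[t_0,T].
\]
The variation of constants formula, Lemma \ref{heat} and H\"older's inequality now give
\begin{align*}
\|u(T)\|_\infty&\le C\|u(t_0)\|_4+C\,\mathcal S(T)^{\frac{63}{65}}\int_{t_0}^T\tau^{-\frac{12}{13}}\mathcal N^{\frac{44}{65}}dt\\
&\le C+C\,\mathcal S(T)^{\frac{63}{65}}\Big(\int_{t_0}^T\tau^{-\frac{212}{215}}dt\Big)^{\frac{43}{65}}\Big(\int_{t_0}^T\tau^{-\frac45}\mathcal N^2dt\Big)^{\frac{22}{65}}\\
&\le C\,\mathcal S(T)^{\frac{63}{65}}.
\end{align*}
As $u$ is bounded on $[0,3t_1]$, it follows that $\mathcal S\le C\mathcal S^{63/65}$ on $[0,\Tm)$. Thus $u$ is bounded, and $\Tm=\infty$ by Lemma \ref{cont}. \hfill$\square$

\subsection{Blow-up}

We use the notation of Section \ref{seccone} and proceed in three steps.
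\begin{enumerate}
\item From $W$ we construct a solution of $\sL U=\sD(U^3)$. It generates a rotating self-similar solution on the infinite cone.
\item We solve the equation linearized at this solution, in a class of functions that are less singular.
\item We transfer the solution to a compact manifold and restore the term $-\Delta u$.
\end{enumerate}

\subsubsection{The profile}

\begin{proposition}\label{profile}
For each large $n$ there exist $\delta\in[-1,1]$ and a real $0\ne U\in\sV$ such that $\sL U=\sD(U^3)$ and $(1+y)^{1/4}U\in\sV$.
\end{proposition}
\begin{proof}
All functions on the cone are real in this proof. In Steps 1--3 the constants are independent of $n$. Write $\sD=\sD_0+\delta\sD_1$ and $\sL=\sL_0+\delta\sL_1+\delta^2\sL_2$. Since $\nu^2(\xi^2+k^2)^2\le Cm_k^2$, the operators $\sL_1,\sL_2:\sV\to\sV'$ have norm $O(1)$, and $\sD_1:\sH\to\sV'$ has norm $O(\nu)$.

{\em Step 1: an approximate solution}. Let $X=-2\rho/\nu^2$ and
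\[
\Pi_\pm\varphi=2\nu\re\big(\varphi(X)e^{i(\theta\pm\rho/(2\ve))}\big).
\]
For fixed $0\ne\varphi\in\mathscr E$, the norm of $\Pi_\pm\varphi$ in $\sH$ is comparable to $\nu^2$. Its norms in $\sA$, $\sV$ and $\sV'$ are $O(\nu)$, $O(\nu^3)$ and $O(\nu)$. On these functions $\ve y\partial_y$ acts as $\pm\frac i2-\nu\partial_X$. For $\Pi_+$ we find that $y^2\sD$ and $y^4\sD^2$ act, up to $O(\nu^3)$, as
\begin{gather*}
-\tfrac{1-i}2-(1+i)\nu\partial_X+\nu^2(\partial_X^2+\eta+\delta),\\
-\tfrac i2+2\nu\partial_X-\nu^2\big(a\partial_X^2+(1-i)(\eta+\delta)\big),
\end{gather*}
respectively. Moreover $y^{-4}=e^{2\nu^2X}$, and the first order part of $\sL$ acts as
\[
\tfrac i2-2\nu\partial_X-\nu^2(c\,\partial_X+i\eta)+O(\nu^3).
\]
For $\Pi_-$ the leading term of $\sL$ is $\frac i2-\frac{3i}2$. Consequently
\begin{equation}\label{packets}
\begin{aligned}
\sL_0\Pi_+\varphi&=-\nu^2\Pi_+(G\varphi+O(\nu)),&\quad\sL_1\Pi_+\varphi&=-\nu^2\Pi_+((1-i)\varphi+O(\nu)),\\
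\sL_0\Pi_-\varphi&=\Pi_-(-i\varphi+O(\nu)),&\quad\sD_0\Pi_+\varphi&=\Pi_+(-\tfrac b3\varphi+O(\nu)),
\end{aligned}
\end{equation}
with remainders in $\mathscr E$. The adjoints of the operators on the left satisfy the same formulas with the $L^2(dX)$-adjoints on the right, since the density $dy/d\rho$ only changes $\ve y\partial_y$ by $\ve=O(\nu^3)$.

Let $U^0=\Pi_+W$ and $\mathsf R=\sL_0U^0-\sD_0((U^0)^3)$. By \eqref{packets} and $GW=b|W|^2W$, the modes $\pm1$ of $\mathsf R$ are of the form $\nu^3\Pi_+O(1)$. Its modes $\pm3$ form a wave packet with $\|y^2\cdot\|_\sH=O(\nu^4)$, and $m_3\ge1$. Hence $\|\mathsf R\|_{\sV'}\le C\nu^4$.

{\em Step 2: the linearization}. Decompose $\Psi\in\sV$ as
\[
y^{-\frac32}\Psi=\Pi_+\Psi_++\Pi_-\Psi_-+\Psi_r,
\]
where $\Psi_\pm$ comes from the frequencies $\pm\xi>0$ of the mode $k=1$, and $\Psi_r$ contains the modes $|k|\ge3$. By the definition of $m_k$,
\begin{equation}\label{pieces}
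\nu^3\|\Psi_\pm\|_{H^1(\R)}+\|y^{-\frac12}\Psi_r\|_\sH\le C\|\Psi\|_\sV.
\end{equation}
Let $\mathsf M(\Psi,\delta)=\sL_0\Psi-3\sD_0((U^0)^2\Psi)+\delta\sL_1U^0$, where now $\delta\in\R$. We claim that, for large $n$,
\begin{equation}\label{apriori}
\|\Psi\|_\sV+\nu^3|\delta|\le C\|\mathsf M(\Psi,\delta)\|_{\sV'}\quad\text{whenever}\quad\im\int_\R\Psi_+\overline W\,dX=0.
\end{equation}
Otherwise, along a sequence $n\to\infty$, the left-hand side equals $\nu^3$ while $\|\mathsf M(\Psi,\delta)\|_{\sV'}=o(\nu^3)$. By \eqref{pieces} we may assume that $\delta\to\delta^\infty$ and that $\Psi_\pm\to\Psi_\pm^\infty$ weakly in $H^1(\R)$ and locally uniformly. Also
\begin{equation}\label{potential}
\|(U^0)^2\Psi\|_\sH\le C\nu^4\Big(\nu+\sum_\pm\|e^{|X|}W\Psi_\pm\|_{L^2(\R)}\Big).
\end{equation}
In particular $\|\sL_0\Psi\|_{\sV'}=O(\nu^3)$ by \eqref{easy}.

Let $\varphi\in C_c^\infty(\R)$. We pair with $\Pi_\pm\varphi$ and move the differential operators onto this test function. Terms with different carrier frequencies contain a factor $e^{\pm iX/\nu}$ and vanish in the limit. First, $\nu^{-4}\langle\sL_0\Psi,\Pi_-\varphi\rangle=O(\nu^2)$, so \eqref{packets} gives $\Psi_-^\infty=0$. Second, $\nu^{-6}\langle\mathsf M(\Psi,\delta),\Pi_+\varphi\rangle\to0$. Here $\Psi_r$ contributes $O(\nu)$, and the part of $(U^0)^2\Pi_+\Psi_+$ in the modes $\pm1$ is $\nu^2\Pi_+(2|W|^2\Psi_++W^2\overline{\Psi_+})$. So \eqref{packets} shows that $(\Psi_+^\infty,\delta^\infty)$ solves \eqref{GLlin}.

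By Proposition \ref{GL} and the side condition, $\Psi_+^\infty=0$ and $\delta^\infty=0$. Now \eqref{potential} is $o(\nu^4)$, whence $\|\sL_0\Psi\|_{\sV'}=o(\nu^3)$. Lemma \ref{coercive} gives $\|\Psi\|_\sV=o(\nu^3)$, a contradiction. This proves \eqref{apriori}.

The map $\sL_0^{-1}\mathsf M$, together with the side condition, is a compact perturbation of the identity on $\sV\times\R$. By \eqref{apriori} it is invertible. So $\mathsf M$ has a right inverse obeying the bound \eqref{apriori}.

{\em Step 3: contraction}. For $U=U^0+\Psi$ the equation is
\[
\mathsf M(\Psi,\delta)=-\mathsf R-\delta\sL_1\Psi-\delta^2\sL_2U+\delta\sD_1(U^3)+\sD_0(3U^0\Psi^2+\Psi^3).
\]
Consider the ball $\|\Psi\|_\sV+\nu^3|\delta|\le C_2\nu^4$, with $C_2$ large and fixed. On it $\delta=O(\nu)$, $\|\Psi\|_\sH=O(\nu^{5/2})$ and, by \eqref{agmon}, $\|\Psi\|_\sA=O(\nu^{11/8})$. We estimate Lipschitz constants with values in $\sV'$, using \eqref{product} and \eqref{easy}. The three terms containing $\delta$ have Lipschitz constant $O(\nu)$. For $\sD_0(U^0\Psi^2)$ we write $U^0\Psi^2=(y^2U^0)\Psi(y^{-2}\Psi)$ and get
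\[
O(\nu^{-1}\cdot\nu\cdot\nu^{11/8}\cdot\nu^{-1})=O(\nu^{3/8}).
\]
For $\sD_0(\Psi^3)$ we get
\[
O(\nu^{-1}\cdot\nu^{11/4}\cdot\nu^{-3/2})=O(\nu^{1/4}).
\]
Hence, for large $n$, the contraction principle gives a solution in this ball. It is non-zero because $\|U^0\|_\sH\ge C^{-1}\nu^2$.

{\em Step 4: decay}. From now on $n$ and $\delta$ are fixed. For $R\ge1$ let $w=(1+y)^{1/4}(1+y/R)^{-2}$ and $Z=wU$. Then $yw'\le w/4$, and $|(y\partial_y)^jw|\le C_jw$ uniformly in $R$. Pairing the equation with $wZ$ gives
\[
\langle w\sD^2w^{-1}Z,Z\rangle+\tfrac14\ve\varkappa\|Z\|_\sH^2\le C\|U^2Z\|_\sH[Z].
\]
By \eqref{symbol} and interpolation, the first term is at least $C^{-1}[Z]^2-C\|y^{-2}Z\|_\sH^2$. Here $\|y^{-2}Z\|_\sH\le C\|U\|_\sV$. By \eqref{agmon} and density, the $\sA$-norm of $U$ on $\{y>y_0\}$ tends to zero as $y_0\to\infty$. So for each $\sigma>0$ we have $\|U^2Z\|_\sH\le\sigma\|Z\|_\sH+C_\sigma$. Hence $\|Z\|_\sV$ is bounded independently of $R$, and we let $R\to\infty$.
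\end{proof}

\subsubsection{The linearized equation}

Denote the radial variable of the cone by $x$. For $t<0$ put
\begin{gather*}
\lambda=(-4\varkappa\ve^{-3}t)^{\frac14},\qquad\tau=-(\ve\varkappa)^{-1}\log\lambda,\\
u_*(t,x,\theta)=(\ve\lambda)^{-1}U(x/\lambda,\theta-\Omega\tau).
\end{gather*}
Since $d\tau/dt=(\ve\lambda)^{-4}$, Proposition \ref{profile} says that $u_*'+\Delta^2u_*=\Delta(u_*^3)$. Moreover,
\begin{equation}\label{ustar}
\|u_*\|_\sH\le C|t|^{-\frac18},\qquad\|u_*\|_\sA\le C|t|^{-\frac14}.
\end{equation}
For $T\le1$ and $\alpha\ge0$ define
\[
\|w\|_{(\alpha)}=\sup_{-T\le t<0}|t|^\alpha\|w(t)\|_\sH+\big\||t|^\alpha w\big\|_{L^2(-T,0;\sV)}.
\]

\begin{lemma}\label{inner}
There is an $\alpha\in(\frac1{16},\frac1{12})$ such that for each $T\le1$ there exists a linear map $F\mapsto\phi\in C([-T,0);\sH)$, preserving real functions, with
\[
\phi'+\Delta^2\phi-3\Delta(u_*^2\phi)=\Delta F,\qquad\|\phi\|_{(\alpha)}\le C\big\||t|^\alpha F\big\|_{L^2(-T,0;\sH)}.
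\]
The constant is independent of $T$. No initial value is prescribed.
\end{lemma}
\begin{proof}
Extend $F$ by zero to $t<-T$. Write $\phi=(\ve\lambda)^{-1}\tilde\phi$ and $F=(\ve\lambda)^{-3}\tilde F$ in the variables $(\tau,x/\lambda,\theta-\Omega\tau)$. The equation becomes
\[
\partial_\tau\tilde\phi+(\sL-\mathsf K)\tilde\phi=\sD\tilde F,\qquad\tau\in\R,
\]
where $\mathsf K=3\sD(U^2\,\cdot)$ is compact from $\sV$ to $\sV'$.

On each half-plane $\re\zeta\ge\zeta_1>-\frac12\ve\varkappa$, the inverses $(\sL+\zeta)^{-1}$ are uniformly bounded by Lemma \ref{coercive}. They tend to zero strongly as $|\zeta|\to\infty$, since $\zeta(\sL+\zeta)^{-1}=1-(\sL+\zeta)^{-1}\sL$ on $C_c^\infty$. Hence $(\sL+\zeta)^{-1}\mathsf K\to0$ in norm. By the analytic Fredholm theorem, $\sL+\zeta-\mathsf K$ is invertible on this half-plane except at finitely many points.

We can thus choose $\alpha\in(\frac1{16},\frac1{12})$ such that the inverse is uniformly bounded on the line $\re\zeta=\zeta_0=\ve\varkappa(4\alpha-\frac12)$. The Fourier transform in $\tau$ gives a solution with
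\[
\|e^{-\zeta_0\tau}\tilde\phi\|_{L^2(\R;\sV)}\le C\|e^{-\zeta_0\tau}\tilde F\|_{L^2(\R;\sH)}.
\]
The energy identity in $\sH$, in which the skew-symmetric terms drop out, then gives continuity in $\sH$ and the same bound for $\sup e^{-\zeta_0\tau}\|\tilde\phi\|_\sH$. As $e^{-\zeta_0\tau}=\lambda^{4\alpha-1/2}$, scaling back yields the claim.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}, second part (blow-up)}

{\em The manifold}. Let $\mathcal B=[0,3]\times\mathbb T^n$ and $g=dx^2+\mathsf f(x)^2h$, with $h$ as in Section \ref{seccone}. Here $\mathsf f$ is smooth, positive on $(0,3)$, equal to $x$ on $[0,1]$ and equal to $3-x$ on $[2,3]$. We have $\lambda_1=-n^2M^2$, so for large $n$ condition \eqref{gamma} reads $\frac{n-3}2<\gamma<\frac{n+1}2$.

Take $p=2$, $s=0$ and $\gamma=\frac n2$. Then $X_0^0=L^2(dx\,d\theta_1\cdots d\theta_n)$. For functions $w=\sum_{k\text{ odd}}w_k(x)e^{ik\theta}$ on $\B$ let $\|w\|_\sH$ and $\|w\|_\sV$ be the norms of $\partial_\theta w$ in $X_0^0$ and $X_1^0$, and define $\|w\|_\sA$ as before. Such functions have no $\mathbb C_\omega$-component, so near each tip these norms are equivalent to those on the cone. In particular \eqref{product} holds, and $\|w\|_\sA\le C\|w\|_\sH^{3/4}\|w\|_\sV^{1/4}$.

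The operator $\uD_0$ commutes with the translations of $\mathbb T^n$. By Section \ref{secLap} (a), the solution of $\psi'+\Delta^2\psi=\Delta F_1+F_2$ with $\psi(-T)=0$ therefore satisfies
\begin{equation}\label{outer}
\|\psi\|_{(0)}\le C\big(\|F_1\|_{L^2(-T,0;\sH)}+\|F_2\|_{L^1(-T,0;\sH)}\big),\qquad T\le1.
\end{equation}
Indeed, for $F_1$ we apply $\Delta$ to the maximal $L^2$-regular solution with right-hand side $F_1$. For $F_2$ we use that $e^{-t\uD_0^2}$ maps $\sH$ into $L^2(0,1;\sV)$, which follows from the description of the trace space.

{\em Gluing}. Choose cut-off functions $\omega(x)$ and $\omega_0(x)$, equal to one on $[0,\frac12]$ and $[0,\frac18]$, and supported in $[0,1)$ and $[0,\frac14)$, respectively. Let $\mathsf C=[\Delta,\omega]$. We look for a solution of the form
\[
u=\omega v+\psi,\qquad v=u_*+\phi,
\]
with $\phi$ on the cone and $\psi$ on $\B$. Since $[\Delta^2,\omega]=2\Delta\mathsf C+[\mathsf C,\Delta]$, the function $u$ solves the equation in \eqref{CH} if
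\[
\phi'+\Delta^2\phi-3\Delta(u_*^2\phi)=\Delta F_0,\qquad\psi'+\Delta^2\psi=\Delta F_1+F_2,
\]
where
\begin{align*}
F_0&=3u_*\phi^2+\phi^3+\omega_0(u^3-u-v^3),\\
F_1&=(1-\omega_0)(u^3-u)-(\omega-\omega_0)v^3-2\mathsf Cv,\\
F_2&=\mathsf C(v^3)-[\mathsf C,\Delta]v.
\end{align*}
We solve this system on the ball $\|\phi\|_{(\alpha)}+\|\psi\|_{(0)}\le1$, using Lemma \ref{inner} and \eqref{outer}. If $\|w\|_{(\alpha)}\le C$, then by interpolation $|t|^\alpha\|w\|_\sA$ is bounded in $L^8(-T,0)$, and $|t|^\alpha\|\partial_xw\|_\sH$ is bounded in $L^4(-T,0)$.

Up to cut-off functions, $F_0$ is a sum of terms $u_*^2\psi$, $u_*w_1w_2$, $w_1w_2w_3$, $u_*$ and $w_1$, with $w_j\in\{\phi,\psi\}$. By \eqref{product}, \eqref{ustar} and H\"older's inequality, their products with $|t|^\alpha$ have norms in $L^2(-T,0;\sH)$ of order
\[
T^\alpha,\qquad T^{\frac18-\alpha},\qquad T^{\frac14-2\alpha},\qquad T^{\frac38},\qquad T^{\frac12},
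\]
respectively.

The terms $F_1$ and $F_2$ are supported in $x\ge\frac18$. By the decay in Proposition \ref{profile}, $u_*$ agrees there with a function whose norms in $\sH$ and $\sV$ are $O(|t|^{-1/16})$ and $O(|t|^{-9/16})$. Since $\alpha>\frac1{16}$, this function has bounded $(\alpha)$-norm. The operators $\mathsf C$ and $[\mathsf C,\Delta]$ have orders one and two, and $\mathsf C$ differentiates only in $x$. Hence
\[
\|F_1\|_{L^2(-T,0;\sH)}\le CT^{\frac14-3\alpha},\qquad\|F_2\|_{L^1(-T,0;\sH)}\le CT^{\frac12-3\alpha}.
\]
All exponents are positive because $\alpha<\frac1{12}$. The estimates are multilinear, so they also bound the Lipschitz constants. For small $T$ we obtain a real fixed point.

Choose $R$ such that $U\not\equiv0$ on $\{y<R\}$. The $L^2(dx\,d\theta)$-norm of $u_*$ over $\{x<R\lambda\}$ is a positive multiple of $\lambda^{-1/2}$. That of $u-u_*$ is $O(|t|^{-\alpha})=o(\lambda^{-1/2})$. Therefore, for $t$ close to $0$,
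\begin{equation}\label{rate}
\|u(t)\|_\infty\ge C^{-1}\lambda^{-1}\ge C^{-1}|t|^{-\frac14}.
\end{equation}

{\em Regularity}. So far $u\in C([-T,0);\sH)\cap L^2_{loc}([-T,0);\sV)$ is a distributional solution. For $n\ge4$ the Laplacian is essentially self-adjoint on $C_c^\infty(\B^\circ)$, see the description of its maximal domain in \cite[Section 3.2]{LR1}. Thus the variation of constants formula holds for $u$ in $L^2(\B)$. For $p\ge2$ and $\gamma$ as in \eqref{gamma}, we have $X_0^0\subset L^2(\B)$, and $\uD_0$ is a restriction of the self-adjoint Laplacian. So the formula also holds in $X_0^0$ whenever its data lie in this space.

Now $\|u^3\|_\sH\le C\|u\|_\sH^{5/2}\|u\|_\sV^{1/2}$ belongs to $L^4_{loc}$, and $\|\Delta e^{-t\Delta^2}\|_{\sH\to\sA}\le Ct^{-5/8}$ belongs to $L^{4/3}(0,1)$. Hence $u$ is bounded on $I\times\B$ for each compact interval $I\subset(-T,0)$.

Let $p>n+1$, $q>2$ and let $\gamma$ satisfy \eqref{gamma}. Then $L^\infty(\B)\subset X_0^0$, so maximal regularity gives $u\in L^r_{loc}((-T,0);X_1^0)$ for all $r<\infty$. By the algebra property, $\Delta(u^3-u)\in L^q_{loc}((-T,0);X_0^0)$. A second application of maximal regularity shows that, locally in time, $u$ belongs to the solution class with parameters $(p,q,0,\gamma)$. By \eqref{smooth}, it is smooth on $(-T,0)$ with values in $\mathcal D(\uD_s^2)$ for all $s$. This extends to all $p\in(1,\infty)$, because the range of $\gamma$ is open and $\mathcal H_p^{s,\gamma}(\B)\hookrightarrow\mathcal H_{p'}^{s,\gamma'}(\B)$ for $p'\le p$ and $\gamma'<\gamma$, see \cite[Lemma 3.2]{LR1}.

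Finally let $u_0=u(-T/2)$. For any admissible parameters, uniqueness shows that $u(\cdot-T/2)$ is the solution of \eqref{CH} on $[0,T/2)$. By \eqref{rate} and \eqref{smooth}, $\Tm=T/2$, and the stated lower bound holds. \hfill$\square$

\end{document}
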